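\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\epsilon}
\newcommand{\vv}{\langle v\rangle}
\newcommand{\jb}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\title[A short proof of local well-posedness for the Boltzmann equation]
{A short proof of local well-posedness for the Boltzmann equation with
very soft potentials and polynomial decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Henderson and Wang that
the inhomogeneous non-cutoff Boltzmann equation with $\gamma+2s<0$ is locally
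well-posed for polynomially decaying data. We sort collisions by the length of
the velocity jump. Long jumps give a bounded operator, and short jumps can be
handled like a second order differential operator. Neither part loses a velocity
weight, so the energy estimate closes in a single weighted Sobolev space. As a
by-product, four derivatives suffice instead of five, and the pointwise decay
may have any order $m>3$ or be omitted.
\end{abstract}

\maketitle

\section{Introduction}

The density $f(t,x,v)\geq 0$ of a dilute gas, with positions $x\in\T^3$ and
velocities $v\in\R^3$, evolves according to the Boltzmann equation
\begin{equation}\label{e.boltzmann}
\begin{cases}
 \partial_t f+v\cdot\nabla_x f=Q(f,f) &\text{in } [0,T]\times\T^3\times\R^3,\\
 f(0,\cdot,\cdot)=f_{\rm in}\geq 0 &\text{in } \T^3\times\R^3.
\end{cases}
\end{equation}
Binary collisions enter through the operator
\[
 Q(g,f)=\int_{\R^3}\int_{\mathbb S^2}B(v-v_*,\sigma)
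 \big(g(v_*')f(v')-g(v_*)f(v)\big)\dd\sigma\dd v_*,
\]
in which
\[
 v'=\frac{v+v_*}{2}+\frac{|v-v_*|}{2}\sigma
 \qquad\text{and}\qquad
 v_*'=\frac{v+v_*}{2}-\frac{|v-v_*|}{2}\sigma.
\]
We take the non-cutoff kernel
\[
 B(v-v_*,\sigma)=|v-v_*|^\gamma\,\theta^{-2-2s}\,\tilde b(\cos\theta),
 \qquad \cos\theta=\sigma\cdot\frac{v-v_*}{|v-v_*|},
\]
with $\gamma>-3$, $s\in(0,1)$, and $\tilde b$ positive and bounded. The integral
is a principal value at $\theta=0$. Our subject is the very soft range
$\gamma+2s\leq 0$.

The local theory for large data in Sobolev spaces was developed by Alexandre,
Morimoto, Ukai, Xu, and Yang under a Gaussian decay assumption
\cite{AMUXY10,AMUXY11}. Polynomial decay is of interest because it is the class
compatible with the conditional regularity theory of Imbert and Silvestre
\cite{IS22}. Morimoto and Yang \cite{MY} treated it for $s<1/2$ and
$-3/2<\gamma\leq0$, and Henderson, Snelson, and Tarfulea \cite{HST} did so for
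$\gamma<0$ and $\gamma+2s>-3/2$. Henderson and Wang \cite{HW} then covered the
whole range $\gamma+2s<0$.

Later works require less regularity of $f_{\rm in}$, but they use the ellipticity
of $Q$ and therefore assume lower bounds. Solutions with merely bounded data are
constructed in \cite{HST2}, with uniqueness for H\"older continuous data without
vacuum. Data in weighted $H^3_xL^2_v$ spaces with mass density bounded below are
treated in \cite{HJL,LLX}.

The aim of this note is an elementary proof of the main theorem of \cite{HW}.
Let $\vv=(1+|v|^2)^{1/2}$, and let $\|f\|_{L^{p,n}}=\|\vv^nf\|_{L^p}$ and
$\|f\|_{H^{k,n}}=\|\vv^nf\|_{H^k}$. Following \cite{HST,HW}, set
\[
 X^{k,n,m}=(H^{k,n}\cap L^{\infty,m})(\T^3\times\R^3)
 \qquad\text{and}\qquad
 Y^{k,n,m}_T=L^\infty([0,T];X^{k,n,m}),
\]
the latter being the space of measurable $f(t,x,v)$ for which
$\|f(t)\|_{X^{k,n,m}}$ is essentially bounded.

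\begin{theorem}\label{t.main}
Let $\gamma+2s\leq0$, and let $k\geq4$, $n>3/2$, and $m>3$ be real numbers. For
every $0\leq f_{\rm in}\in X^{k,n,m}$, there is $T>0$, depending only on
$\|f_{\rm in}\|_{X^{k,n,m}}$, $k$, $n$, $m$, $\gamma$, $s$, and $\tilde b$, such
that \eqref{e.boltzmann} has a solution
$0\leq f\in Y^{k,n,m}_T\cap C([0,T];H^{k,n})$ with
\[
 \|f\|_{Y^{k,n,m}_T}\lesssim\|f_{\rm in}\|_{X^{k,n,m}}.
\]
It is the only solution in $L^\infty([0,T];H^{4,n})$. The same holds for $m=0$,
in which case $X^{k,n,0}=H^{k,n}$.
\end{theorem}

This contains \cite[Theorem~1.1]{HW}, which is the case where $\gamma+2s<0$,
$k\geq5$, and $m$ is sufficiently large. We do not discuss the separate $C^1$
result for $s<1/2$ in that paper.

In \cite{HW}, the operator $Q(g,\cdot)$ is estimated as an operator of order
$2s$, using the fractional Sobolev bounds of \cite{IS20}, Littlewood--Paley
theory, and a commutator estimate. Several of the resulting bounds lose powers of
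$\vv$. These are recovered by interpolation with $L^{\infty,m}$, in an energy
estimate with six cases. The solution is then built as in \cite{HST}, by parabolic
regularization, Schauder estimates, the method of continuity, and an iteration.

We replace these steps by three observations about the jump $h=v'-v$. First, when
$\gamma+2s\leq0$, jumps with $|h|>1$ occur at a bounded rate. Their contribution
is controlled by one pointwise inequality, which gives the $L^{\infty,m}$ bound
directly and the $L^{2,n}$ bound by Cauchy--Schwarz. Second, the weight is
essentially constant across a jump with $|h|\leq1$, and there we can afford two
full derivatives instead of $2s$. Taylor's formula then improves the singularity
$|v-v_*|^{\gamma+2s}$ to $|v-v_*|^{\gamma+2}$. This is locally square integrable
for every $\gamma>-3$, so the threshold $\gamma+2s=-3/2$ never appears. Third,
discarding the jumps with $|h|\leq\eps$ leaves an equation that Picard iteration
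solves and that obeys the same estimates.

No estimate on $Q$ is quoted below, but several ideas are borrowed. The
coordinates are Carleman's \cite{Carleman}. The decomposition into a singular and
a non-singular part is that of \cite{Silvestre}, and it rests on the cancellation
lemma of \cite{ADVW}. Splitting by the size of $|v'-v|$ and symmetrizing to second
differences was used for the linearized operator by Alexandre, H\'erau, and Li
\cite{AHL}. Polynomial pointwise bounds for cutoff gain terms go back to
\cite{Carleman,Arkeryd}. The barrier $\vv^{-m}$, and the integration by parts used
when one derivative falls on $g$, are as in \cite{HST,HW}. Cutoff approximations
are used in \cite{AMUXY10,MY}, and iteration between barriers in \cite{KS}. Our
passage to the limit is the Bona--Smith argument \cite{BS} in dyadic form (compare
\cite{ABITZ}). What we add is a way of combining these ideas that loses no weight
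and estimates $Q$ only in Sobolev spaces of integer order.

\subsection{Notation}

Constants $C$, and those implied by $\lesssim$ and $\approx$, may depend on
$\gamma$, $s$, $\tilde b$, and the regularity and weight exponents. They never
depend on the truncation parameter $\eps$ or on the functions involved. We write
$W=\vv^{2n}$, and $\partial^\alpha$ denotes a derivative in all six variables
$(x,v)$. For an integer $j\geq0$, let
\[
 [f]_j^2=\sum_{|\alpha|\leq j}\int_{\R^3}W|\partial^\alpha f|^2\dd v
 \qquad\text{and}\qquad
 \|f\|_j^2=\int_{\T^3}[f]_j^2\dd x.
\]
Thus $[f]_j$ is a function of $x$, and $\|f\|_j\approx\|f\|_{H^{j,n}}$. The inner
product associated with $\|\cdot\|_j$ is $(\cdot,\cdot)_j$. Differences in
velocity are denoted by
\[
 \delta_hf(v)=f(v+h)-f(v)
 \qquad\text{and}\qquad
 \Delta_hf(v)=f(v+h)+f(v-h)-2f(v).
\]
Finally, we fix the exponent $\rho=\min\{2-2s,\,3+\gamma\}>0$.

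\subsection{Outline}

Section~\ref{s.collision} sets up the decomposition of $Q$ and states the
estimates. Section~\ref{s.lwp} deduces Theorem~\ref{t.main} from them, and
Section~\ref{s.proofs} proves them.

\section{Bounds on the collision operator}\label{s.collision}

\subsection{The Carleman decomposition and its truncation}

The map $\sigma\mapsto-\sigma$ exchanges $v'$ and $v_*'$. Hence $Q(f,f)$ does not
change if we replace $B(\cdot,\sigma)$ by
$(B(\cdot,\sigma)+B(\cdot,-\sigma))\mathbf 1_{\theta\leq\pi/2}$. We define
$Q(g,f)$ with this kernel from now on. It has the form
$|v-v_*|^\gamma\bar b(\theta)$ with
$0\leq\bar b(\theta)\lesssim\theta^{-2-2s}\mathbf 1_{\theta\leq\pi/2}$.

Let $h=v'-v$ and $w=v_*'-v$. Then $h\perp w$, $v_*=v+w+h$, and
$\kappa:=|h|/|w|=\tan(\theta/2)\in(0,1]$. Write
\[
 w=re_1\qquad\text{and}\qquad h=\kappa re_2,
\]
where $r>0$ and $(e_1,e_2)$ is an orthonormal pair. The measure
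$B\dd\sigma\dd v_*$ is invariant under simultaneous rotations of $v_*-v$ and
$\sigma$. It therefore equals
$8\pi^2|v-v_*|^{2+\gamma}\bar b(\theta)\sin\theta\dd|v-v_*|\dd\theta\dd e$, where
$\mathrm de$ is the rotation invariant probability measure on orthonormal pairs.
Since $|v-v_*|=r\sqrt{1+\kappa^2}$, this is
\[
 \mathrm d\mu=4\pi r^{2+\gamma}\beta(\kappa)\dd r\dd\kappa\dd e,
 \qquad\text{with}\quad 0\leq\beta(\kappa)\lesssim\kappa^{-1-2s}.
\]
The measure $\mu$ does not depend on $v$ and is invariant under $h\mapsto-h$.

We need only one change of variables. For $(a,b)\neq(0,0)$, let
$\lambda=(a^2+b^2\kappa^2)^{1/2}$. When $r$ and $\kappa$ are fixed, $y=aw+bh$ is
uniformly distributed on the sphere of radius $\lambda r$. Thus, for
$\phi,\chi\geq0$,
\begin{equation}\label{e.cov}
 \int\phi(aw+bh)\,\chi(\kappa,|h|)\dd\mu
 =\int_{\R^3}\phi(y)\,|y|^\gamma\int_0^1\lambda^{-3-\gamma}
 \chi\Big(\kappa,\frac{\kappa|y|}{\lambda}\Big)\beta(\kappa)\dd\kappa\dd y.
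\end{equation}

Let $f,g\in L^1\cap L^\infty(\R^3)$. The integrand of $Q(g,f)$ is
\[
 g(v+w)\,\delta_hf(v)+f(v)\big(g(v+w)-g(v+w+h)\big),
\]
and each term is $\mu$-integrable on $\{\kappa>\eta\}$ for $\eta>0$. We
symmetrize the first term in $h$, apply \eqref{e.cov} to the second, and let
$\eta\to0$. This gives $Q=Q_0$, where, for $0\leq\eps\leq1$,
\begin{equation}\label{e.Qeps}
 Q_\eps(g,f)=\frac12\int_{|h|>\eps}g(v+w)\,\Delta_hf(v)\dd\mu
 +c_0\,(|\cdot|^\gamma*g)\,f
\end{equation}
and
$c_0=\int_0^1\big(1-(1+\kappa^2)^{-(3+\gamma)/2}\big)\beta(\kappa)\dd\kappa<\infty$.
The limit is justified by dominated convergence: we show in
Section~\ref{s.proofs} that, if $f,g\in H^{2,n}(\R^3)$, the integral in
\eqref{e.Qeps} converges absolutely for almost every $v$, even when $\eps=0$.

\subsection{Standard facts}

Since $2n>3$, the Cauchy--Schwarz inequality and the three-dimensional Sobolev
embedding $H^2\subset L^\infty$ give
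\begin{equation}\label{e.embed}
 \|g\|_{L^1_v}+\|g\|_{L^2_v}\lesssim[g]_0,\qquad
 \|g\|_{L^{\infty,n}_v}\lesssim[g]_2,\qquad
 \big\|[g]_2\big\|_{L^\infty_x}\lesssim\|g\|_4.
\end{equation}
Using also $H^1\subset L^4$, we have
$\|\phi\psi\|_{L^2(\T^3)}\lesssim\|\phi\|_{H^i}\|\psi\|_{H^{2-i}}$ for $i=0,1,2$.
Apply this to the derivatives of $g(\cdot,v_*)$ and $f(\cdot,v)$, square, and
integrate against $W(v_*)W(v)$. We find, for integers $a,b\geq0$,
\begin{equation}\label{e.product}
 \big\|[g]_a[f]_b\big\|_{L^2_x}\lesssim\|g\|_{a+i}\|f\|_{b+2-i},
 \qquad i=0,1,2.
\end{equation}

Free transport, $U(t)f(x,v)=f(x-tv,v)$, is a strongly continuous group on
$H^{j,n}$ for each integer $j\geq0$, and it is unitary on $L^{2,n}$.

\begin{lemma}\label{l.transport}
Suppose that $u,S\in L^\infty([0,T];H^{j,n})$ and that
$(\partial_t+v\cdot\nabla_x)u=S$ in the sense of distributions. Then
$u\in C([0,T];H^{j,n})$, the function $\|u\|_j^2$ is Lipschitz in $t$, and
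\[
 \frac{\mathrm d}{\mathrm dt}\|u\|_j^2\leq2(S,u)_j+C\|u\|_j^2.
\]
\end{lemma}

\begin{proof}
We have $\partial_t(U(-t)u)=U(-t)S$. This gives the continuity and, by unitarity,
$\frac{\mathrm d}{\mathrm dt}\|u\|_0^2=2(S,u)_0$. Apply this identity to each
$\partial^\alpha u$ with $|\alpha|\leq j$, noting that the commutator of
$\partial^\alpha$ and $v\cdot\nabla_x$ has constant coefficients and order at most
$|\alpha|$.
\end{proof}

\subsection{The main estimates}

For an integer $j\geq2$, let
\[
 E_j(g,f)=\|g\|_4\|f\|_j+\mathbf 1_{j>4}\|g\|_j\|f\|_4
 \quad\text{and}\quad
 M_j(g,f)=\|g\|_2\|f\|_{j+2}+\|g\|_j\|f\|_4.
\]

\begin{proposition}[Sobolev estimates]\label{p.sobolev}
Let $j\geq2$, $f,g\in H^{j+2,n}$, and $0\leq\eps'\leq\eps\leq1$.
\begin{enumerate}[(i)]
\item If $\eps>0$, then $\|Q_\eps(g,f)\|_j\lesssim\eps^\gamma E_j(g,f)$.
\item We have $\|Q_\eps(g,f)\|_j\lesssim M_j(g,f)$ and
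 $\|(Q_{\eps'}-Q_\eps)(g,f)\|_j\lesssim\eps^\rho M_j(g,f)$.
\item If $g\geq0$, then $(Q_\eps(g,f),f)_j\leq CE_j(g,f)\|f\|_j$.
\end{enumerate}
When $\eps>0$, parts (i) and (iii) hold for all $f,g\in H^{\max\{j,4\},n}$.
\end{proposition}

\begin{proposition}[Pointwise estimates]\label{p.pointwise}
Let $0<\eps\leq1$ and $g\geq0$.
\begin{enumerate}[(i)]
\item If $L\geq C\eps^\gamma\|g\|_4$, then the map
 $\phi\mapsto Q_\eps(g,\phi)+L\phi$ preserves order on bounded functions.
\item If $m>3$ and $g\leq\vv^{-m}$, then $Q_\eps(g,\jb{\cdot}^{-m})\leq C\vv^{-m}$.
\end{enumerate}
\end{proposition}

If $f\in L^\infty([0,T];H^{4,n})$, then $Q(f,f)\in L^\infty([0,T];H^{2,n})$ by
Proposition~\ref{p.sobolev}.(ii). We understand \eqref{e.boltzmann} in the sense
of distributions, and Lemma~\ref{l.transport} gives meaning to the initial
condition.

\section{Existence and uniqueness: Theorem~\ref{t.main}}\label{s.lwp}

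\subsection{Proof of existence}

We begin by solving the truncated equation
\begin{equation}\label{e.truncated}
 (\partial_t+v\cdot\nabla_x)f=Q_\eps(f,f)
\end{equation}
on a time interval that does not depend on $\eps$. We assume $m>3$ and return to
$m=0$ at the end.

\begin{proposition}\label{p.truncated}
For each integer $J\geq4$, there is $c_*\in(0,1]$ with the following property. Let
$0<\eps\leq1$, $R>0$, and $T=c_*/(1+R)$. Suppose that $\varphi\in H^{J,n}$,
$\|\varphi\|_4\leq R$, and $0\leq\varphi\leq R\vv^{-m}$. Then \eqref{e.truncated}
has a solution $f\in C([0,T];H^{J,n})$ with $f(0)=\varphi$,
\[
 0\leq f\leq2R\vv^{-m},
 \qquad\text{and}\qquad
 \|f(t)\|_l\leq2\|\varphi\|_l\quad\text{for } l=4,\dots,J.
\]
\end{proposition}

\begin{proof}
Let $\bar f=R(1+t/T)\vv^{-m}$. If $c_*$ is small,
Proposition~\ref{p.pointwise}.(ii) shows that, on $[0,T]$,
\begin{equation}\label{e.barrier}
 Q_\eps(u,\bar f)\leq4CR^2\vv^{-m}\leq\partial_t\bar f
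 \qquad\text{whenever } 0\leq u\leq\bar f.
\end{equation}

\smallskip\noindent
{\bf Step one: a short time step.}
Let $N=2\|\varphi\|_J$ and $t_0\in[0,T)$, and suppose that
$0\leq u_0\leq\bar f(t_0)$ and $\|u_0\|_J\leq N$. Let $C_U$ bound the norm of
$U(t)$ on $H^{J,n}$ for $0\leq t\leq1$. For $t_1\in(t_0,T]$, consider the nonempty
closed set
\[
 \mathcal K=\big\{u\in C([t_0,t_1];H^{J,n}):\
 0\leq u\leq\bar f,\ \|u(t)\|_J\leq2C_UN\big\}.
\]
Choose $L=L(\eps,N)$ so that Proposition~\ref{p.pointwise}.(i) applies to every
$u\in\mathcal K$, and define
\[
 \Phi u(t)=e^{-L(t-t_0)}U(t-t_0)u_0
 +\int_{t_0}^te^{-L(t-t')}U(t-t')\big(Q_\eps(u,u)+Lu\big)(t')\dd t'.
\]
By the choice of $L$ and \eqref{e.barrier},
\[
 0\leq Q_\eps(u,u)+Lu\leq Q_\eps(u,\bar f)+L\bar f\leq(\partial_t+L)\bar f.
\]
Since $U$ preserves order and fixes functions of $v$ alone, it follows that
$0\leq\Phi u\leq\bar f$. By Proposition~\ref{p.sobolev}.(i), $Q_\eps$ is a bounded
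bilinear map on $H^{J,n}$. Hence $\Phi$ is a contraction of $\mathcal K$ once
$t_1-t_0$ is below a threshold depending only on $\eps$ and $N$. Its fixed point
solves \eqref{e.truncated} and equals $u_0$ at time $t_0$.

\smallskip\noindent
{\bf Step two: continuation.}
Let $0\leq f\in C([0,t_1];H^{J,n})$ solve \eqref{e.truncated} with $f(0)=\varphi$
and $t_1\leq T$. Lemma~\ref{l.transport} and Proposition~\ref{p.sobolev}.(iii)
give
\[
 \frac{\mathrm d}{\mathrm dt}\|f\|_l^2\leq C(1+\|f\|_4)\|f\|_l^2,
 \qquad l=4,\dots,J.
\]
Decrease $c_*$ so that $2Cc_*\leq1$. Then $\|f\|_l^2\leq e\|\varphi\|_l^2$ for as
long as $\|f\|_4\leq2R$. Since $e<4$, the case $l=4$ and continuity show that this
holds on all of $[0,t_1]$. In particular, $\|f(t_1)\|_J\leq N$. We may thus repeat
step one with a fixed step length until we reach $T$.
\end{proof}

The next estimate gives both the convergence of the approximations and uniqueness.

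\begin{lemma}\label{l.difference}
Let $l\geq2$ be an integer and $0\leq\eps'\leq\eps\leq1$. Suppose that
$f,g\in L^\infty([0,T];H^{l+2,n})$ solve \eqref{e.truncated} with parameters
$\eps$ and $\eps'$, respectively. Assume that $g\geq0$ and that both are bounded
by $K$ in the norm $\|\cdot\|_{\max\{l,4\}}$. Then $u=g-f$ satisfies
\[
 \frac{\mathrm d}{\mathrm dt}\|u\|_l^2\lesssim
 (1+K)\|u\|_l^2+\big(\|u\|_2+\eps^\rho K\big)\|f\|_{l+2}\|u\|_l.
\]
\end{lemma}

\begin{proof}
We have
\[
 (\partial_t+v\cdot\nabla_x)u
 =Q_{\eps'}(g,u)+Q_{\eps'}(u,f)+(Q_{\eps'}-Q_\eps)(f,f).
\]
Apply Lemma~\ref{l.transport}, using Proposition~\ref{p.sobolev}.(iii) for the
first term and Proposition~\ref{p.sobolev}.(ii) for the other two. The claim
follows from
\[
 E_l(g,u)\leq2K\|u\|_l,\qquad
 M_l(u,f)\leq\|u\|_2\|f\|_{l+2}+K\|u\|_l,\qquad
 M_l(f,f)\leq2K\|f\|_{l+2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of existence in Theorem~\ref{t.main}]
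We may assume that $f_{\rm in}\neq0$. Write $k=j+\vartheta$, where $j\geq3$ is an
integer and $0<\vartheta\leq1$.

\smallskip\noindent
{\bf Step one: approximate solutions.}
For $i\geq0$, let
\[
 \tau_i=2^{-i},\qquad F=\vv^nf_{\rm in},\qquad
 F_i=e^{\tau_i\Delta_{x,v}}F,\qquad N_i=\|F_i\|_{H^{j+2}}.
\]
Then $\|F_i\|_{H^k}\leq\|F\|_{H^k}$, and $N_i$ is finite and nondecreasing in $i$.
The heat kernel is positive, its moments are bounded for times in $(0,1]$, and
$\jb{v-y}^{n-m}\lesssim\vv^{n-m}\jb{y}^{|n-m|}$. Hence
$0\leq\vv^{-n}F_i\lesssim\|f_{\rm in}\|_{L^{\infty,m}}\vv^{-m}$.

Take $R=C\|f_{\rm in}\|_{X^{k,n,m}}$ with $C$ large, and apply
Proposition~\ref{p.truncated} with $J=j+2$, $\varphi=\vv^{-n}F_i$, and
$\eps=\eps_i:=\tau_i^{1/\rho}$. We obtain solutions $f_i$ on the common interval
$[0,T]$, $T=c_*/(1+R)$, such that
\begin{equation}\label{e.uniform}
 0\leq f_i\leq2R\vv^{-m},\qquad
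 \|f_i\|_{\max\{j,4\}}\leq2R,\qquad
 \|f_i\|_{j+2}\lesssim N_i.
\end{equation}

\smallskip\noindent
{\bf Step two: consecutive differences.}
Let $u_i=f_i-f_{i-1}$ for $i\geq1$. Because
$F_i-F_{i-1}=(1-e^{\tau_i\Delta_{x,v}})F_i$, we have
$\|u_i(0)\|_2\lesssim\tau_iR$ and $\|u_i(0)\|_j\lesssim\tau_iN_i$.
Lemma~\ref{l.difference} with $l=2$ and $K=2R$ gives
\[
 \frac{\mathrm d}{\mathrm dt}\|u_i\|_2^2
 \lesssim(1+R)\big(\|u_i\|_2^2+\tau_i^2R^2\big).
\]
As $(1+R)T\leq1$, Gr\"onwall's inequality yields $\|u_i\|_2\lesssim\tau_iR$. With
this, the case $l=j$ of the lemma becomes
\[
 \frac{\mathrm d}{\mathrm dt}\|u_i\|_j^2
 \lesssim(1+R)\big(\|u_i\|_j^2+\tau_i^2N_i^2\big).
\]
By Gr\"onwall's inequality and \eqref{e.uniform},
\begin{equation}\label{e.pieces}
 \|u_i\|_j+\tau_i\|u_i\|_{j+2}\lesssim\tau_iN_i\qquad\text{on } [0,T].
\end{equation}
This also holds for $u_0:=f_0$, directly from \eqref{e.uniform}.

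\smallskip\noindent
{\bf Step three: summation.}
Let $\xi\in\mathbb Z^3\times\R^3$ be the Fourier variable, and let
$z_i=\tau_i\jb\xi^2$. The $z_i$ form a geometric sequence and $0<\vartheta<2$, so,
uniformly in $\xi$,
\[
 \sum_i\frac{z_i^\vartheta}{1+z_i^2}\lesssim1
 \qquad\text{and}\qquad
 \sum_iz_i^{2-\vartheta}e^{-2z_i}\lesssim1.
\]
Let $I$ be a finite set of indices. Apply the Cauchy--Schwarz inequality in $i$ to
the Fourier transforms of $\vv^nu_i$, and use the first bound and
\eqref{e.pieces}. For every $t\in[0,T]$, this gives
\[
 \Big\|\sum_{i\in I}u_i\Big\|_{H^{k,n}}^2
 \lesssim\sum_{i\in I}\tau_i^{-\vartheta}
 \big(\|u_i\|_j^2+\tau_i^2\|u_i\|_{j+2}^2\big)
 \lesssim\sum_{i\in I}\tau_i^{2-\vartheta}N_i^2.
\]
By the second bound,
\[
 \sum_{i\geq0}\tau_i^{2-\vartheta}N_i^2
 \lesssim\int\sum_{i\geq0}z_i^{2-\vartheta}e^{-2z_i}\,
 \jb\xi^{2k}|\hat F(\xi)|^2\dd\xi
 \lesssim\|f_{\rm in}\|_{H^{k,n}}^2.
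\]
Therefore $f_i=u_0+\dots+u_i$ converges in $C([0,T];H^{k,n})$. The limit $f$
satisfies $f(0)=f_{\rm in}$, $\|f(t)\|_{H^{k,n}}\lesssim\|f_{\rm in}\|_{H^{k,n}}$,
and $0\leq f\leq2R\vv^{-m}$. Proposition~\ref{p.sobolev}.(ii) shows that
$Q_{\eps_i}(f_i,f_i)\to Q(f,f)$ in $C([0,T];H^{2,n})$, so $f$ solves
\eqref{e.boltzmann}.

The pointwise upper bounds were not used in any Sobolev estimate. When $m=0$, we
delete them throughout, including the constraint $u\leq\bar f$ in $\mathcal K$,
and the argument is otherwise the same.
\end{proof}

\subsection{Proof of uniqueness}

\begin{proof}[Proof of uniqueness in Theorem~\ref{t.main}]
Let $g\geq0$ be the solution constructed above, and let
$f\in L^\infty([0,T];H^{4,n})$ be any solution with the same initial data.
Lemma~\ref{l.difference} with $l=2$ and $\eps=\eps'=0$ gives
$\frac{\mathrm d}{\mathrm dt}\|g-f\|_2^2\lesssim(1+K)\|g-f\|_2^2$. Hence $f=g$.
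\end{proof}

\section{Proof of the bounds on the collision operator}\label{s.proofs}

\subsection{Integrals against $\mu$}

The hypothesis $\gamma+2s\leq0$ enters through the following lemma.

\begin{lemma}\label{l.mu}
Let $0<\eps\leq1$, $|b|\leq2$, $\ell>3$, and $\phi:\R^3\to[0,\infty)$. Then
\begin{align}
 \int_{|h|\leq\eps}|h|^2\phi(w+bh)\dd\mu
 &\lesssim\eps^\rho\big(\|\phi\|_{L^1}+\|\phi\|_{L^2}\big),\label{e.mu1}\\
 \int_{|h|>\eps}\phi(w+bh)\dd\mu
 &\lesssim\eps^\gamma\|\phi\|_{L^1},\label{e.mu2}\\
 \int_{|h|>\eps}\kappa^\ell\phi(h)\dd\mu
 &\lesssim\eps^\gamma\|\phi\|_{L^1}.\label{e.mu3}
\end{align}
\end{lemma}

\begin{proof}
In each case we bound the density that multiplies $\phi(y)$ in \eqref{e.cov}. In
the first two, $1\leq\lambda\leq3$. For \eqref{e.mu1}, the density is at most
\[
 C|y|^{\gamma+2}\int_0^{\min\{1,3\eps/|y|\}}\kappa^{1-2s}\dd\kappa
 \lesssim|y|^{\gamma+2}\min\{1,\eps/|y|\}^{2-2s}.
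\]
When $|y|\geq1$, the last expression is $\eps^{2-2s}|y|^{\gamma+2s}\leq\eps^\rho$.
When $|y|<1$, it is at most $\eps^\rho|y|^{\gamma+2-\rho}\leq\eps^\rho|y|^{-1}$,
and $|y|^{-1}$ is square integrable on the unit ball.

For \eqref{e.mu2} and \eqref{e.mu3}, the densities vanish unless $|y|>\eps$. In
\eqref{e.mu3} we have $\lambda=\kappa$. Up to constants, the two densities are
thus bounded by
\[
 |y|^\gamma\int_{\eps/|y|}^1\kappa^{-1-2s}\dd\kappa
 \lesssim\eps^{-2s}|y|^{\gamma+2s}\leq\eps^\gamma
 \quad\text{and}\quad
 |y|^\gamma\int_0^1\kappa^{\ell-4-(\gamma+2s)}\dd\kappa\lesssim\eps^\gamma.
 \qedhere
\]
\end{proof}

\subsection{Long jumps}

For $\eps>0$, we may undo the symmetrization in \eqref{e.Qeps} and write
\begin{equation}\label{e.gainloss}
 Q_\eps(g,f)=\Gamma_\eps(g,f)+V_\eps(g)f,
\end{equation}
where
\[
 \Gamma_\eps(g,f)=\int_{|h|>\eps}g(v+w)f(v+h)\dd\mu
 \qquad\text{and}\qquad
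 V_\eps(g)=c_0|\cdot|^\gamma*g-\Gamma_\eps(g,1).
\]
By \eqref{e.mu2}, with $\omega(y)=|y|^\gamma\mathbf 1_{|y|\leq1}\in L^1(\R^3)$,
\begin{equation}\label{e.V}
 |V_\eps(g)|\lesssim\eps^\gamma\|g\|_{L^1_v}+\omega*|g|
 \lesssim\eps^\gamma\big(\|g\|_{L^1_v}+\|g\|_{L^\infty_v}\big).
\end{equation}

\begin{lemma}\label{l.long}
Let $0<\eps\leq1$ and $\ell>3$. Then
\begin{enumerate}[(i)]
\item $\Gamma_\eps(\jb\cdot^{-\ell},\jb\cdot^{-\ell})\lesssim\eps^\gamma\vv^{-\ell}$;
\item $[Q_\eps(g,f)]_0\lesssim\eps^\gamma\min\big\{[g]_0[f]_2,\ [g]_2[f]_0\big\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $h\perp w$ and $\kappa\leq1$, we have
$|h|=\kappa|w|\leq\kappa|w-h|\leq\kappa|v+w|+|v+h|$. Hence
$\vv\leq\jb{v+h}+|h|\leq2\jb{v+h}+\kappa\jb{v+w}$, and so
\[
 \vv^\ell\jb{v+w}^{-\ell}\jb{v+h}^{-\ell}
 \lesssim\jb{v+w}^{-\ell}+\kappa^\ell\jb{v+h}^{-\ell}.
\]
Now (i) follows from \eqref{e.mu2} and \eqref{e.mu3} with
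$\phi=\jb{v+\cdot}^{-\ell}$.

The Cauchy--Schwarz inequality and (i), with $\ell=2n$, give
\[
 W\,\Gamma_\eps(|g|,|f|)^2
 \leq W\,\Gamma_\eps(W^{-1},W^{-1})\,\Gamma_\eps(Wg^2,Wf^2)
 \lesssim\eps^\gamma\,\Gamma_\eps(Wg^2,Wf^2).
\]
Integrating in $v$, translating by $h$, and using \eqref{e.mu2}, we find
\[
 [\Gamma_\eps(|g|,|f|)]_0^2
 \lesssim\eps^\gamma\int(Wf^2)(v)\int_{|h|>\eps}(Wg^2)(v+w-h)\dd\mu\dd v
 \lesssim\eps^{2\gamma}[g]_0^2[f]_0^2.
\]
In view of \eqref{e.gainloss}, \eqref{e.V}, and \eqref{e.embed}, it remains to
bound $[(\omega*|g|)f]_0$. By Young's inequality, this is at most a constant times
either $\|g\|_{L^2_v}\|f\|_{L^{\infty,n}_v}$ or $\|g\|_{L^\infty_v}[f]_0$. Part
(ii) follows from \eqref{e.embed}.
\end{proof}

\subsection{Short jumps}

For $0\leq\eps'\leq\eps\leq1$, consider
\[
 A(g,f)=(Q_{\eps'}-Q_\eps)(g,f)
 =\frac12\int_{\eps'<|h|\leq\eps}g(v+w)\,\Delta_hf(v)\dd\mu.
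\]
This operator obeys the usual energy estimates for a degenerate elliptic operator
of second order, for the usual reasons.

\begin{lemma}\label{l.short}
Let $\partial$ be a first order derivative in $x$ or $v$. The following hold, with
$f,g\in C_c^\infty(\T^3\times\R^3)$ in (ii) and (iii).
\begin{enumerate}[(i)]
\item $[A(g,f)]_0\lesssim\eps^\rho[g]_0[f]_2$. When the right side is finite, the
 integral defining $A(g,f)$ converges absolutely for almost every $v$.
\item If $g\geq0$, then $(A(g,f),f)_0\leq C\int[g]_2[f]_0^2\dd x$.
\item $|(A(g,f),\partial f)_0|\lesssim\int[g]_1[f]_1^2\dd x$.
\end{enumerate}
\end{lemma}

\begin{proof}
All three parts come from one inequality: for $a,b,c\in[-1,1]$,
\begin{equation}\label{e.trilinear}
 \int\!\!\int_{|h|\leq\eps}|h|^2\,W(v)\,
 |g(v+w+ah)\,f(v+bh)\,u(v+ch)|\dd\mu\dd v
 \lesssim\eps^\rho[g]_0[f]_0[u]_0.
\end{equation}
By the Cauchy--Schwarz inequality, it suffices to prove this when $u=f$ and $c=b$.
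In that case, translate $v$ by $bh$ and note that $W(v-bh)\approx W(v)$. The left
side is then at most
\[
 C\int(Wf^2)(v)\int_{|h|\leq\eps}|h|^2\,|g(v+w+(a-b)h)|\dd\mu\dd v,
\]
and \eqref{e.mu1} and \eqref{e.embed} give \eqref{e.trilinear}. We combine it with
Taylor's formula in the form
\begin{equation}\label{e.taylor}
 |\delta_hf(v)|\leq|h|\int_0^1|\nabla_vf(v+bh)|\dd b,
 \qquad
 |\Delta_hf(v)|\leq|h|^2\int_{-1}^1|\nabla_v^2f(v+bh)|\dd b.
\end{equation}
Part (i), with absolute values inside the integral, follows from
\eqref{e.trilinear} and \eqref{e.taylor} by duality.

For (ii) and (iii), we may therefore fix $(h,w)$ and integrate first in $(x,v)$.
We place the weight in the coefficient by setting $G(x,v)=W(v)g(x,v+w)$. Every
derivative of $W$ is $O(W)$, so, for $|a|\leq1$ and $|\alpha|\leq2$,
\begin{equation}\label{e.G}
 |\partial^\alpha G(v+ah)|
 \lesssim W(v)\sum_{|\alpha'|\leq|\alpha|}|\partial^{\alpha'}g(v+w+ah)|.
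\end{equation}

Note that $\Delta_h(f^2)-2f\Delta_hf=(\delta_hf)^2+(\delta_{-h}f)^2\geq0$. If
$g\geq0$, it follows that
\[
 \iint Gf\,\Delta_hf\dd v\dd x
 \leq\frac12\iint G\,\Delta_h(f^2)\dd v\dd x
 =\frac12\iint(\Delta_hG)\,f^2\dd v\dd x.
\]
Bound $\Delta_hG$ by \eqref{e.taylor} and \eqref{e.G}, integrate against $\mu$, and
apply \eqref{e.trilinear} for each $x$. This proves (ii).

For (iii), we use
$\delta_h(G\partial f)=G\,\partial\delta_hf+(\delta_hG)\,\partial f(\cdot+h)$.
Summing by parts in $v$ and then integrating by parts in $\partial$, we find
\[
\begin{split}
 \iint G\,\partial f\,\Delta_hf\dd v\dd x
 &=-\iint\delta_h(G\partial f)\,\delta_hf\dd v\dd x\\
 &=\iint\Big(\frac12(\partial G)(\delta_hf)^2
 -(\delta_hG)(\delta_hf)\,\partial f(v+h)\Big)\dd v\dd x.
\end{split}
\]
Each term contains two first differences. By \eqref{e.taylor} and \eqref{e.G}, it
is bounded by averages of integrands of the form \eqref{e.trilinear}, with at most
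one derivative on each of the three factors. Integrating against $\mu$ proves
(iii).
\end{proof}

\subsection{Sobolev estimates: proof of Proposition~\ref{p.sobolev}}

\begin{proof}
By Lemma~\ref{l.long}.(ii), Lemma~\ref{l.short}.(i), and \eqref{e.embed}, $Q_\eps$
is continuous from $H^{4,n}\times H^{4,n}$ to $L^{2,n}$ for each $\eps\in[0,1]$.
By cutting off and mollifying, which preserves nonnegativity, it suffices to prove
the estimates for $f,g\in C_c^\infty$. Here (iii) passes to the limit by (ii), or
by (i) when $\eps>0$.

Let $\Pi_a=\|[g]_a[f]_{j+2-a}\|_{L^2_x}$. We claim that
\begin{equation}\label{e.Pi}
 \Pi_a\lesssim M_j(g,f)\ \text{ if } 0\leq a\leq j,
 \qquad
 \Pi_a\lesssim E_j(g,f)\ \text{ if } 2\leq a\leq\max\{j,4\}.
\end{equation}
Indeed, \eqref{e.product} gives $\Pi_a\lesssim\|g\|_p\|f\|_{j+4-p}$, with
$p=\max\{a,2\}\in[2,j]$ in the first case and
$p=\max\{a,4\}\in[4,\max\{j,4\}]$ in the second. By Plancherel's theorem and
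H\"older's inequality, $\|g\|_{H^{p,n}}\|f\|_{H^{j+4-p,n}}$ is log-convex in $p$.
It is thus largest at an endpoint of the interval, which proves \eqref{e.Pi}.

Each $Q_\eps$ commutes with translations in $(x,v)$, so the Leibniz rule holds.
For $|\alpha|\leq j$, it expresses $\partial^\alpha Q_\eps(g,f)$ as a combination,
with positive coefficients, of the terms
\[
 Q_\eps(\partial^{\alpha'}g,\partial^{\alpha''}f),
 \qquad\alpha'+\alpha''=\alpha.
\]
The same is true for $A$. We write $a=|\alpha'|$, so that $|\alpha''|\leq j-a$.

By Lemma~\ref{l.long}.(ii), the $L^{2,n}$ norm of such a term is at most
$C\eps^\gamma\Pi_a$, and also at most $C\eps^\gamma\Pi_{a+2}$. We use the first
bound when $a\geq2$ and the second when $a\leq1$. Then \eqref{e.Pi} gives (i).

By Lemma~\ref{l.short}.(i), the corresponding term for $Q_{\eps'}-Q_\eps$ has norm
at most $C\eps^\rho\Pi_a$, while the one for $Q_1$ has norm at most $C\Pi_a$.
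Since $Q_\eps=Q_1+(Q_\eps-Q_1)$, both bounds in (ii) follow from \eqref{e.Pi}.

In (iii), the contribution of $Q_1$ is controlled by (i). With $A=Q_\eps-Q_1$, it
remains to bound
\[
 I=\big(A(\partial^{\alpha'}g,\partial^{\alpha''}f),\partial^\alpha f\big)_0
\]
from above.

\smallskip\noindent
{\bf Case one: $a=0$.}
Lemma~\ref{l.short}.(ii), applied to $g$ and $\partial^\alpha f$, gives
$I\leq C\int[g]_2[f]_j^2\dd x\leq C\Pi_2\|f\|_j$.

\smallskip\noindent
{\bf Case two: $a=1$.}
Here $I=(A(\partial g,u),\partial u)_0$, where $\partial=\partial^{\alpha'}$ and
$u=\partial^{\alpha''}f$. Lemma~\ref{l.short}.(iii) gives
$|I|\lesssim\int[g]_2[f]_j^2\dd x\leq\Pi_2\|f\|_j$.

\smallskip\noindent
{\bf Case three: $a\geq2$.}
Lemma~\ref{l.short}.(i) gives $|I|\lesssim\Pi_a\|f\|_j$.

\smallskip
In each case, \eqref{e.Pi} yields $I\leq CE_j(g,f)\|f\|_j$.
\end{proof}

\subsection{Pointwise estimates: proof of Proposition~\ref{p.pointwise}}

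\begin{proof}
Since $g\geq0$, the map $\Gamma_\eps(g,\cdot)$ preserves order. By \eqref{e.V} and
\eqref{e.embed}, $|V_\eps(g)|\leq C\eps^\gamma\|g\|_4$. Thus (i) follows from
\eqref{e.gainloss}.

For (ii), let $\psi=\vv^{-m}$. As $0\leq g\leq\psi$ and $m>3$, the $L^1_v$,
$L^2_v$, and $L^\infty_v$ norms of $g$ are bounded by a constant. Write
\[
 Q_\eps(g,\psi)=\Gamma_1(g,\psi)+V_1(g)\psi
 +\frac12\int_{\eps<|h|\leq1}g(v+w)\,\Delta_h\psi(v)\dd\mu.
\]
The first term is at most $C\psi$ by Lemma~\ref{l.long}.(i), and so is the second
by \eqref{e.V}. For the third, use $|\Delta_h\psi|\lesssim|h|^2\psi$ for $|h|\leq1$,
together with \eqref{e.mu1}.
\end{proof}

\end{document}
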